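\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\code}{\mathtt{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Polar Codes from a Single Matrix: Optimal Exponents, Bounds, and Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar codes are built from the Kronecker powers of an $\ell\times\ell$ binary matrix. Korada, \c Sa\c so\u glu and Urbanke showed that, at a fixed rate, large matrices give error probability $2^{-N^\beta}$ at blocklength $N$ for any $\beta<1$. It was later shown that the gap to capacity can at the same time be made $N^{-\rho}$ whenever $\beta+2\rho<1$. Beyond erasure channels, this required many matrices, adapted to the channels that arise in the recursion. Whether one matrix suffices was left open. We first show that it does: almost every large matrix achieves this trade-off on all symmetric binary-input channels at once. We then determine the loss due to the finite size of such a matrix, including the constant of its $1/\ln\ell$ term. In particular, on every nontrivial symmetric channel the best scaling exponent of an $\ell\times\ell$ matrix under successive cancellation decoding is $2+(c+o(1))/\ln\ell$, where $c\approx1.917$ is explicit. Further, suitable matrices can be found among the multiplication matrices of a finite field.
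\end{abstract}

\section{Introduction}
Ar\i kan's polar codes \cite{Ari} achieve the capacity $I(W)$ of any symmetric binary-input discrete memoryless channel (B-DMC) $W$ with complexity $O(N\log N)$. A block of $N=\ell^n$ bits is multiplied by $G^{\otimes n}$, where $G$ is a fixed $\ell\times\ell$ matrix, and the bits are recovered one at a time by successive cancellation (SC). At a fixed rate below capacity the error probability is roughly $2^{-N^{\mathtt E(G)}}$. Ar\i kan and Telatar \cite{AT} found the value $\mathtt E(G)=\frac12$ for the original $2\times2$ matrix. Korada, \c Sa\c so\u glu and Urbanke \cite{KSU} proved that $\mathtt E(G)=\frac1\ell\sum_i\log_\ell D_i$, where the $D_i$ are the partial distances of $G$, and that $\mathtt E(G)$ can be brought arbitrarily close to $1$.

A stronger requirement is error probability $2^{-N^\beta}$ at rate $I(W)-N^{-\rho}$. No code meets it if $\beta+2\rho>1$; see \cite[Proposition 2]{WD21}. At a fixed error probability, the reciprocal of the best $\rho$ is called the scaling exponent. Pfister and Urbanke \cite{PU} approached its optimal value $2$ on erasure channels with large alphabets, and Fazeli, Hassani, Mondelli and Vardy \cite{FHMV} did so on the binary erasure channel. Guruswami, Riazanov and Ye \cite{GRY} treated all symmetric B-DMCs. Wang and Duursma \cite{WD21} obtained the whole region $\beta+2\rho<1$ on all discrete memoryless channels.

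The codes of \cite{GRY,WD21} are not Kronecker powers: a new matrix is selected for each channel that arises in the recursion. The existence of one matrix that serves all symmetric B-DMCs is left open in \cite[Section 2.4]{GRY}. The best result we know in this direction is due to Wang and Guruswami \cite{WG}. They show that about $\sqrt\ell$ matrices suffice to approach scaling exponent $2$, and that a single matrix suffices to approach $3$.

In this paper we show that a single matrix suffices for any pair with $\beta+2\rho<1$. The matrix does not depend on the channel, and almost every large matrix will do. More precisely, for all but a fraction $3/\ell$ of the invertible matrices, and on every symmetric B-DMC with $0<I(W)<1$, the best $\rho$ for a given $\beta\in[0,1)$ satisfies
\begin{equation}\label{eq:intro}
\beta+2\rho=1-\frac{2(1-\beta)\ln\kappa+2\beta\ln\sigma+o(1)}{\ln\ell}
\end{equation}
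as $\ell\to\infty$ (Theorems \ref{thm:lower} and \ref{thm:upper}). Here, with $\Phi$ the standard normal distribution function,
\begin{align*}
\kappa&=\int_{-\infty}^\infty\sqrt{\Phi(t)(1-\Phi(t))}\,dt\approx1.6147,\\
\sigma&=4\log_2(1+\sqrt2)\approx5.086.
\end{align*}
The constant $\kappa$ was identified in \cite{PU}, by a heuristic calculation for Reed--Solomon matrices on erasure channels.

We also show that no matrix does better than \eqref{eq:intro} with $\sigma$ replaced by $2\sqrt2$. A loss of order $1/\ln\ell$ is thus unavoidable. For $\beta=0$ the two bounds meet, and the best scaling exponent is $2+(4\ln\kappa+o(1))/\ln\ell$ (Corollary \ref{cor:scaling}). For comparison, the estimates of \cite{FHMV,GRY} give $2+O(\ln\ln\ell/\ln\ell)$. Finally, we exhibit a small algebraic family that contains good matrices.

As in \cite{FHMV,GRY}, the matrices must be very large for our estimates to apply. Unlike \cite{WD21}, we consider only symmetric channels with binary input.

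\section{Preliminaries}
All channels below are symmetric B-DMCs with uniform input, and all matrices are binary and invertible. We write $\log$ for $\log_2$, $h$ for the binary entropy function, $h^{-1}$ for its inverse with values in $[0,\frac12]$, and $|c|$ for Hamming weight. The letter $C$ denotes an absolute constant whose value may change from line to line.

Let $W$ have input $X$ and output $Y$, and let $q(\cdot|\cdot)$ denote posterior probabilities. Put $\iota=-\log q(X|Y)$ and $p=\min_xq(x|Y)$. We use the following parameters of $W$:
\begin{align*}
H&=\E\iota=\E h(p),& I&=1-H,\\
Z&=\E\,2\sqrt{p(1-p)},& V&=\Var\iota,\\
\chi&=\E(1-2p)^2,&\omega&=\min\{Z,I\},\\
b&=\E\min\{h(p),1-h(p)\}.
\end{align*}
Thus $\omega$ is small when $W$ is nearly polarized, and $b$ is small when $W$ is nearly an erasure channel. The standard bounds $4p(1-p)\le h(p)\le2\sqrt{p(1-p)}$ and $2p\le h(p)\le1-\frac12(1-2p)^2$ give
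\begin{equation}\label{eq:std}
Z^2\le H\le Z,\qquad\chi/2\le I\le\E(1-2p).
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}[Moments of $\iota$]\label{lem:moments}
For every channel,
\begin{itemize}
\item[(i)] $\omega^2/2\le HI\le V\le HI+C\sqrt b$,
\item[(ii)] $V\le C\omega$, $\E|\iota-H|^3\le C$, and $\E e^{s(\iota-H)}\le e^{C\omega s^2}$ for $|s|\le\frac14$.
\end{itemize}
\end{lemma}

Let $G$ have rows $g_1,\dots,g_\ell$, and set $\code_k=\langle g_{k+1},\dots,g_\ell\rangle$ for $0\le k\le\ell$. The partial distance $D_i$ is the least weight in $g_i+\code_i$. From now on $U$ is uniform on $\{0,1\}^\ell$, $X=UG$, and $Y$ is the output of $\ell$ independent uses of $W$ with input $X$. The channel $W^{(i)}$ has input $U_i$ and output $(Y,U_1^{i-1})$, and is again symmetric. Its parameters are written $H^{(i)},Z^{(i)}$, and so on. By the chain rule, $\sum_iH^{(i)}=\ell H$.

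We take two facts from \cite[Sections III and IV]{KSU}. The first is
\begin{equation}\label{eq:Z}
Z^{D_i}\le Z^{(i)}\le\sum_{c\in g_i+\code_i}Z^{|c|}\le2^{\ell-i}Z^{D_i}.
\end{equation}
(The sum is the intermediate step in the proof given there. It results from bounding the square root of a sum by the sum of the square roots.) The second concerns \emph{polarizing} matrices, those that no column permutation makes upper triangular. Such a matrix has an index $i_0$ with $Z^{(i_0)}\le Z^2$ for all $W$. By \eqref{eq:Z}, $D_{i_0}\ge2$.

Following \cite{Ari,KSU}, let $W_0=W$ and $W_{n+1}=W_n^{(B_{n+1})}$, where the $B_n$ are independent and uniform on $\{1,\dots,\ell\}$. Then $W_n$ is a uniformly chosen one among the $N=\ell^n$ bit channels of $G^{\otimes n}$, taken with the usual digit-reversal permutation. We write $H_n,I_n,Z_n,\omega_n$ for its parameters. The process $I_n$ is a martingale.

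\begin{definition}[Flat and Typical Matrices]\label{def:flat}
A matrix $G$ is \emph{flat} if each code $\code$ among $\code_0,\dots,\code_\ell$ and their duals has at most $\ell^3\binom\ell j|\code|2^{-\ell}$ words of weight $j$, for every $j\ge1$. It is \emph{typical} if it is flat and, in addition,
\begin{equation}\label{eq:typ}
\sum_{j<D_i}\binom\ell j\le\ell^32^i,\qquad1\le i\le\ell.
\end{equation}
\end{definition}

No channel appears in this definition. Flatness enters the analysis of polarization only in the following form.

\begin{observation}\label{obs:flat}
Let $G$ be flat, and let $f(c)\ge0$ depend only on $|c|$. Then each of the above codes satisfies
\[
\sum_{c\in\code\setminus\{0\}}f(c)\le\ell^3|\code|2^{-\ell}\sum_{c\ne0}f(c).
\]
\end{observation}

The idea that a nearly binomial weight distribution can replace random coding is due to Shulman and Feder \cite{SF}. Conditions on dual codes play a similar part in privacy amplification \cite{TH}. In Section \ref{sec:construction} we check that almost all matrices are typical. For large $\ell$ the last row of a flat matrix cannot have weight $1$, so flat matrices are polarizing.

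\section{Polarization}
In this section we find the speed at which a large matrix can polarize. Note that $\min\{H,I\}\le\omega$, so the two parts of the following theorem match.

\begin{theorem}[Speed of Polarization]\label{thm:speed}
For every $\eps\in(0,1)$ there is an $\ell_0(\eps)$ such that the following hold for all $\ell\ge\ell_0$, all channels $W$, and all $n$.
\begin{itemize}
\item[(i)] If $G$ is flat, then
\[
\E\,\omega_n\le C\Bigl(\frac{\kappa+\eps}{\sqrt\ell}\Bigr)^n.
\]
\item[(ii)] If $0<I(W)<1$, then for every $G$
\[
\E\min\{H_n,I_n\}\ge c\Bigl(\frac{\kappa-\eps}{\sqrt\ell}\Bigr)^n,
\]
where $c>0$ depends only on $W$ and $\eps$.
\end{itemize}
\end{theorem}

We begin with part (i). In Lemmas \ref{lem:window}--\ref{lem:fine} the matrix $G$ is flat, $\ell$ exceeds an absolute constant, and all estimates are uniform in $G$ and $W$.

Let $J_k=-\log q(U_1^k|Y)$, so that $0=J_0\le\dots\le J_\ell$. The variable $J=J_\ell=-\log q(X|Y)$ is a sum of $\ell$ independent copies of $\iota$. Knowing $U_1^k$ amounts to knowing the coset $X+\code_k$. Hence
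\begin{equation}\label{eq:R}
2^{k-J_k}=2^{k-J}+R_k,\quad R_k=2^k\!\!\sum_{c\in\code_k\setminus\{0\}}\!\!q(X+c|Y).
\end{equation}
The pairs $(X_j,Y_j)$ are i.i.d., so $\E q(X+c|Y)$ depends only on $|c|$. These numbers sum to $1$ over all $c$. Observation \ref{obs:flat} therefore gives, for every channel,
\begin{equation}\label{eq:ER}
\E R_k\le\ell^3.
\end{equation}

Put $w=(1+\sqrt{\ell\omega})\log^2\ell$. We call the set of indices $i\in\{1,\dots,\ell\}$ with $|i-\ell H|\le w+1$ the \emph{window}.

\begin{lemma}[Channels Outside the Window]\label{lem:window}
If $i$ is not in the window, then $\omega^{(i)}\le\ell^{-20}$.
\end{lemma}
\begin{IEEEproof}
Call a quantity negligible if it tends to zero faster than every power of $\ell$. Lemma \ref{lem:moments}(ii) and the Chernoff bound with $s=\pm1/(4+4\sqrt{\ell\omega})$ give
\[
\Pr[|J-\ell H|\ge w/2]\le Ce^{-(\log^2\ell)/8}.
\]
This is negligible, and so is $2^{-w/2}$.

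Suppose that $k=i-1>\ell H+w$, and let $t=\ell H+w/2$. By \eqref{eq:R} we have $J-J_k=\log(1+R_k2^{J-k})$. Using \eqref{eq:ER},
\[
H^{(i)}\le\E[J-J_k]\le\E[J;J>t]+2\ell^32^{-w/2}.
\]
Since $\E J^2\le C\ell^2$, the Cauchy--Schwarz inequality shows that this is negligible. By \eqref{eq:std}, so is $Z^{(i)}$.

Now suppose that $i<\ell H-w$, and let $t=\ell H-w/2$. Let $r(x)=q(x|Y)$ if $q(x|Y)\le2^{-t}$, and $r(x)=0$ otherwise. The discarded mass has expectation $\Pr[J<t]$. For $v\in\{0,1\}^{i-1}$ put
\[
d(v)=\sum_{u:\,u_1^{i-1}=v}(-1)^{u_i}r(uG).
\]
The last inequality in \eqref{eq:std}, applied to $W^{(i)}$, gives
\[
I^{(i)}\le\Pr[J<t]+\E\sum_v|d(v)|.
\]
Let $\hat r(a)=\sum_x(-1)^{a\cdot x}r(x)$. The linear forms $a\cdot x$ with $a\in\code_i^\perp$ are exactly the linear forms in $u_1^i$. By Cauchy--Schwarz and Parseval,
\[
\Bigl(\sum_v|d(v)|\Bigr)^2\le2^{i-1}\sum_vd(v)^2=\sum_{a\in\code_i^\perp\setminus\code_{i-1}^\perp}\hat r(a)^2.
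\]
The truncation treats all coordinates alike, so $\E\hat r(a)^2$ depends only on $|a|$. By Observation \ref{obs:flat} and Parseval, the expectation of the last sum is at most
\[
\ell^32^{i}\,\E\sum_xr(x)^2\le\ell^32^{i-t}\le\ell^32^{-w/2}.
\]
Hence $I^{(i)}$ is negligible.
\end{IEEEproof}

The next estimate is crude, but it remains useful however close $W$ is to being polarized.

\begin{lemma}[Coarse Bound]\label{lem:coarse}
\[
\sum_{i=1}^\ell(\omega^{(i)})^{1/10}\le C\sqrt{\ell\omega}\log^2\ell+\ell^{0.45}\omega^{1/10}.
\]
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:window} the sum is at most $2w+4$. This proves the claim if $\omega\ge1/\ell$.

If $\omega=Z<1/\ell$, then \eqref{eq:Z} and Observation \ref{obs:flat}, applied to $\code_{i-1}$, give
\[
Z^{(i)}\le\ell^32^{1-i}\bigl((1+Z)^\ell-1\bigr)\le C\ell^42^{-i}\omega.
\]
If $\omega=I<1/\ell$, then Jensen's inequality and Parseval's identity give
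\[
I^{(i)}\le\E[i-J_i]\le\log\E2^{i-J_i}=\log\sum_{a\in\code_i^\perp}\chi^{|a|}.
\]
Since $\chi\le2\omega$, Observation \ref{obs:flat} bounds this by $C\ell^42^{i-\ell}\omega$. In either case, summing a geometric series bounds the left side of the claim by $C\ell^{0.4}\omega^{1/10}$.
\end{IEEEproof}

To obtain the constant $\kappa$ we must look inside the window. It turns out that the channels there are, on average, close to erasure channels, whatever $W$ is.

\begin{lemma}[Closeness to Erasure Channels]\label{lem:erasure}
$\sum_{i=1}^\ell b^{(i)}\le C\log\ell$.
\end{lemma}
\begin{IEEEproof}
Let $\eta_i=\E[J_i-J_{i-1}\,|\,Y,U_1^{i-1}]$. This is the entropy of the posterior of $U_i$, so $b^{(i)}=\E\min\{\eta_i,1-\eta_i\}$. Let $\tau$ be the least $k$ with $k-J_k>7\log\ell$, or $\ell$ if there is none. The event $\{i\le\tau\}$ is determined by $(Y,U_1^{i-1})$. Therefore
\begin{align*}
\sum_ib^{(i)}&\le\E\sum_{i\le\tau}(1-\eta_i)+\E\sum_{i>\tau}\eta_i\\
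&=\E[\tau-J_\tau]+\E[J-J_\tau].
\end{align*}
The increments of $k-J_k$ are at most $1$, so the first term is at most $7\log\ell+1$.

By \eqref{eq:ER}, we have $R_k\le\ell^7/2$ for all $1\le k\le\ell$, except on an event of probability at most $2\ell^{-3}$. Off this event, either $\tau=\ell$, or \eqref{eq:R} gives $2^{\tau-J}\ge\frac122^{\tau-J_\tau}$. In both cases $J-J_\tau\le1$. By Cauchy--Schwarz, the second term is at most $1+(2\ell^{-3}\E J^2)^{1/2}\le C$.
\end{IEEEproof}

\begin{lemma}[Fine Bound]\label{lem:fine}
\[
\sum_{i=1}^\ell\sqrt{V^{(i)}}\le\kappa\sqrt{\ell V}+\ell^{0.45}.
\]
\end{lemma}
\begin{IEEEproof}
If $V=0$, then $H\in\{0,1\}$ and all $V^{(i)}$ vanish. So let $V>0$, and put $\phi(z)=\sqrt{z(1-z)}$. The indices outside the window contribute $O(1)$, by Lemmas \ref{lem:moments}(ii) and \ref{lem:window}. The window has $O(\sqrt\ell\log^2\ell)$ indices, and by Lemma \ref{lem:moments}(i),
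\[
\sqrt{V^{(i)}}\le\phi(I^{(i)})+C(b^{(i)})^{1/4}.
\]
By H\"older's inequality and Lemma \ref{lem:erasure}, the last terms sum to $O(\ell^{3/8}\log^2\ell)$ over the window. It remains to bound the sum of $\phi(I^{(i)})$ over the window.

Let $F(k)=\sum_{i\le k}I^{(i)}=\E[k-J_k]$. We claim that
\begin{equation}\label{eq:F}
-1\le F(k)-\E(k-J)_+\le\log(1+\ell^3).
\end{equation}
Indeed, \eqref{eq:R} gives $k-J_k\le(k-J)_++\log(1+R_k)$, and the upper bound follows from \eqref{eq:ER} by Jensen's inequality. For the lower bound, note that $(k-J_k)_+\ge(k-J)_+$ and $\E(J_k-k)_+\le\E2^{J_k-k}\le1$.

Let $\tilde J$ be normal with mean $\ell H$ and variance $\ell V$, and let $\Gamma(t)=\E(t-\tilde J)_+$. The $L^1$ Berry--Esseen theorem \cite{Gol} states that $|\E f(J)-\E f(\tilde J)|\le\E|\iota-H|^3/V$ for every $1$-Lipschitz $f$. This difference is also at most $2\sqrt{\ell V}$. The smaller of the two bounds is $O(\ell^{1/3})$, so \eqref{eq:F} yields
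\[
F(k)=\Gamma(k)+O(\ell^{1/3}).
\]

Cut the window into blocks $\{k+1,\dots,k+m\}$ of length $m=\lceil\ell^{4/9}\rceil$, leaving fewer than $m$ indices over. By the mean value theorem, the average of $I^{(i)}$ over a block is $\Gamma'(t_k)+O(\ell^{-1/9})$ for some $t_k\in[k,k+m]$. The function $\phi$ is concave and satisfies $|\phi(z)-\phi(z')|\le|z-z'|^{1/2}$. Hence
\[
\sum_{i=k+1}^{k+m}\phi(I^{(i)})\le m\,\phi(\Gamma'(t_k))+O(m\ell^{-1/18}).
\]
Since $\Gamma'(t)=\Phi((t-\ell H)/\sqrt{\ell V})$, the function $\phi\circ\Gamma'$ has integral $\kappa\sqrt{\ell V}$ and total variation $1$. The terms $m\,\phi(\Gamma'(t_k))$ therefore sum to at most $\kappa\sqrt{\ell V}+m$. All the errors together are $O(\ell^{4/9}\log^2\ell)=o(\ell^{0.45})$.
\end{IEEEproof}

\emph{Proof of Theorem \ref{thm:speed}(i):}
As in \cite{HAU,PU}, we look for a function of the channel that contracts at each step. Write $Tf(W)=\frac1\ell\sum_if(W^{(i)})$, and put
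\[
g=\omega^{1/10},\qquad\delta=(\log\ell)^{-10},\qquad\Psi=\sqrt V+\delta g.
\]
Below, $o(1)$ refers to $\ell\to\infty$ and is uniform in $W$ and $G$. Lemma \ref{lem:coarse} says that
\begin{equation}\label{eq:Tg}
\sqrt\ell\,Tg\le C\sqrt\omega\log^2\ell+\ell^{-0.05}g.
\end{equation}
Recall that $\omega\le\sqrt{2V}$. If $\omega\ge\delta$, then $\delta\sqrt\omega\le\sqrt\delta\,\omega\le\sqrt{2\delta}\,\Psi$. If $\omega<\delta$, then $\delta\sqrt\omega\le\delta^{0.4}\Psi$. In both cases \eqref{eq:Tg} gives $\sqrt\ell\,T(\delta g)=o(1)\Psi$.

Next, if $\omega\ge\delta^4$, then $\ell^{-0.05}=o(1)\sqrt V$, and Lemma \ref{lem:fine} gives $\sqrt\ell\,T\sqrt V\le(\kappa+o(1))\sqrt V$. If $\omega<\delta^4$, we use the bound $\sqrt V\le Cg$, valid for all channels, together with \eqref{eq:Tg}:
\[
\sqrt\ell\,T\sqrt V\le C(\delta^{1.6}\log^2\ell+\ell^{-0.05})g=o(1)\,\delta g.
\]
Thus $T\Psi\le(\kappa+\eps)\ell^{-1/2}\Psi$ for all channels, once $\ell$ is large. Iterate this inequality, and use $\omega/\sqrt2\le\Psi\le C$.
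\hfill$\blacksquare$

For part (ii) we compare an arbitrary matrix with an ideal one. Let $\psi_j(z)=\Pr[\mathrm{Bin}(\ell,z)\ge j]$. These are the erasure probabilities that a Reed--Solomon matrix produces over a large alphabet \cite{PU}. The proof of the next lemma is in the spirit of the extremes of information combining \cite{SSZ}.

\begin{lemma}[Comparison with Binomial Tails]\label{lem:major}
For every $G$, every $W$, and every concave $\varphi$ on $[0,1]$,
\[
\sum_{i=1}^\ell\varphi(H^{(i)})\ge\sum_{j=1}^\ell\varphi(\psi_j(H)).
\]
\end{lemma}
\begin{IEEEproof}
Both sequences of arguments sum to $\ell H$. By Karamata's inequality it suffices to show that, for every set $K$ of $k$ indices,
\begin{equation}\label{eq:major}
\sum_{i\in K}H^{(i)}\le\sum_{j\le k}\psi_j(H)=\E\min\{\mathrm{Bin}(\ell,H),k\}.
\end{equation}
Write $\mathsf H$ for the entropy of a random variable. Dropping conditioning, the left side is at most $\mathsf H(U_K|Y)$. Here $U_K=\sum_jX_ja_j$ for some fixed vectors $a_j\in\{0,1\}^k$.

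Let a random vector $S$, a bit $\xi$ of entropy $\eta$, and a uniform bit $\xi^*$ be independent. We claim that for every vector $a$,
\begin{equation}\label{eq:replace}
\mathsf H(S+\xi a)\le(1-\eta)\mathsf H(S)+\eta\,\mathsf H(S+\xi^*a).
\end{equation}
Assume $a\ne0$. The three vectors lie in the same coset of $\{0,a\}$. After conditioning on this coset, the claim reads $h(h^{-1}(\eta)*p')\le(1-\eta)h(p')+\eta$ for some $p'$, where $p*p'=p+p'-2pp'$. This holds with equality at $\eta=0$ and $\eta=1$. Its left side is convex in $\eta$ by the lemma of Wyner and Ziv \cite{WZ}, which proves \eqref{eq:replace}.

Given $Y$, the bits $X_j$ are independent with entropies $h(p(Y_j))$. Apply \eqref{eq:replace} to each of them in turn. This bounds the entropy of $U_K$ by the average entropy of $\sum_{j\in\mathcal S}\xi_j^*a_j$, where the $\xi_j^*$ are independent uniform bits and $\mathcal S$ contains each $j$ independently with probability $h(p(Y_j))$. That entropy is at most $\min\{|\mathcal S|,k\}$. Averaged over $Y$, the size $|\mathcal S|$ is $\mathrm{Bin}(\ell,H)$, and \eqref{eq:major} follows.
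\end{IEEEproof}

\emph{Proof of Theorem \ref{thm:speed}(ii):}
Consider the concave function
\begin{equation}\label{eq:phi}
\varphi(z)=\min\bigl\{\sqrt{z(1-z)},\,Mz(1-z)\bigr\}.
\end{equation}
Lemma \ref{lem:binomial} in the Appendix shows that, for a suitable $M=M(\eps)$ and large $\ell$, we have $\sum_j\varphi(\psi_j(z))\ge(\kappa-\eps)\sqrt\ell\,\varphi(z)$ for all $z$. By Lemma \ref{lem:major} and induction,
\[
\E\varphi(H_n)\ge\varphi(H)\bigl((\kappa-\eps)/\sqrt\ell\bigr)^n.
\]
The claim follows since $\varphi(z)\le M\min\{z,1-z\}$.
\hfill$\blacksquare$

\section{Rate of Polarization}
We now translate the speed of polarization and the partial distances into statements about codes. The results of this section hold for every $\ell\ge2$.

A polar code of length $N$ is given by its set $\A$ of information indices, and has rate $R=|\A|/N$. As in \cite{Ari}, the other bits are uniform and known to the receiver. Let superscripts now also index the $N$ bit channels. The block error probability $P_B$ under SC decoding satisfies \cite[Section III]{KSU}
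\begin{equation}\label{eq:PB}
\tfrac14\max_{i\in\A}(Z^{(i)})^2\le P_B\le\sum_{i\in\A}Z^{(i)}.
\end{equation}
Moreover, by the chain rule,
\begin{equation}\label{eq:gap}
N(I(W)-R)=\sum_{i\notin\A}I^{(i)}-\sum_{i\in\A}H^{(i)}.
\end{equation}

\begin{definition}[Gap Exponents]
For $P\in(0,1)$, let $\Delta_n(P)$ be the least value of $I(W)-R$ over all sets $\A$ with $P_B\le P$. For $\beta\ge0$, let $\underline\rho(\beta)$ and $\overline\rho(\beta)$ be the lower and upper limits, as $n\to\infty$, of
\[
-\log_N\Delta_n\bigl(2^{-N^\beta}\bigr),
\]
read as $+\infty$ if the gap is not positive.
\end{definition}

Wang and Duursma \cite{WD18} showed how to interpolate between a scaling exponent and an error exponent. The following is a non-asymptotic statement of that kind.

\begin{lemma}[Gap from Partial Distances]\label{lem:ach}
Suppose that $\E\,\omega_n\le K_0\lambda_0^n$ for all $n$. Let $\theta>0$ and $\lambda>\max\{\lambda_0,\frac1\ell\sum_iD_i^{-\theta}\}$. Then for all $n$ and $P$,
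\[
\Delta_n(P)\le K\lambda^n\bigl(\log(2N/P)\bigr)^\theta,
\]
where $K$ depends only on $G,K_0,\lambda_0,\lambda,\theta$.
\end{lemma}
\begin{IEEEproof}
Write $L=\log(1/Z)$. Choose $L_*>\ell$ so large that $(1-\ell/L_*)^{-\theta}\frac1\ell\sum_iD_i^{-\theta}\le\lambda$. Let $f=L^{-\theta}$ if $L\ge L_*$, and $f=0$ otherwise. Note that $f\le1$. Also $f\le2I$, since $f>0$ forces $I\ge1-Z\ge\frac12$.

If $L\ge L_*$, then \eqref{eq:Z} gives
\begin{equation}\label{eq:L}
L^{(i)}\ge D_iL-\ell\ge(1-\ell/L_*)D_iL,
\end{equation}
and so $Tf\le\lambda f$. If $L<L_*$, then $I\le2^{L_*}\omega$, and so $Tf\le2TI=2I\le2^{L_*+1}\omega$. Consequently
\[
\E f(W_{n+1})\le\lambda\E f(W_n)+2^{L_*+1}K_0\lambda_0^n.
\]
Since $\lambda_0<\lambda$, it follows that $\E f(W_n)\le K_1\lambda^n$ for a constant $K_1$.

Put $t=\log(2N/P)\ge1$, and let $\A$ consist of the indices with $Z^{(i)}\le2^{-t}$. Then $P_B\le P$ by \eqref{eq:PB}, and by \eqref{eq:gap},
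\[
I(W)-R\le\E[I_n;L_n<t]\le2^{L_*}\E\,\omega_n+t^\theta\E f(W_n).
\]
\end{IEEEproof}

The converse bounds of \cite{HAU} measure reliability by the sum in \eqref{eq:PB}. The next lemma applies to the true error probability.

\begin{lemma}[Gap at Fixed Error Probability]\label{lem:fixed}
For every $P\in(0,1)$ there is a $K_P$, depending only on $P$, such that
\[
\Delta_n(P)\ge\E\min\{H_n,I_n\}-K_P/\sqrt N.
\]
\end{lemma}
\begin{IEEEproof}
In this proof $U$, $X$ and $Y$ have length $N$. For a set $S$ of indices let
\[
\Lambda_S=-\sum_{i\in S}\log q(U_i|Y,U_1^{i-1}).
\]
Suppose that $P_B\le P$. We have $\E\Lambda_\A=\sum_{i\in\A}H^{(i)}$, and the right side of \eqref{eq:gap} is at least $\sum_i\min\{H^{(i)},I^{(i)}\}-2\E\Lambda_\A$. So it suffices to show that $\E\Lambda_\A\le\frac12K_P\sqrt N$.

We first bound the variance of $\Lambda_\A$. Fix $j$. Let $\Lambda_S^j$ be defined like $\Lambda_S$ but with $Y_j$ removed from the conditioning, and put $\xi_S=\Lambda_S-\Lambda_S^j$. Then $2^{\xi_S}$ is a product of likelihood ratios, and its $i$th factor has conditional mean at most $1$ given $(Y,U_1^{i-1})$. Hence $\E2^{\xi_S}\le1$ for every $S$. Also
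\[
\xi_\A+\xi_{\A^c}=-\log q(X_j|Y_j)-1\ge-1,
\]
so $\E2^{-\xi_\A}\le2$. As $2^\xi+2^{-\xi}\ge2+(\xi\ln2)^2$, we get $\E\xi_\A^2\le3$.

The Efron--Stein inequality \cite[Section 3.1]{BLM} states that a function $f$ of independent variables has $\Var f\le\sum_j\E(f-f_j)^2$, whenever $f_j$ does not depend on the $j$th variable. Applied to $Y_1,\dots,Y_N$ conditionally on $X$, it gives $\E\Var(\Lambda_\A|X)\le3N$. Because $W$ is symmetric and the transform is linear, the law of $\Lambda_\A$ given $X=x$ is the same for all $x$. Therefore $\Var\Lambda_\A\le3N$.

The decoder succeeds exactly when, for each $i\in\A$, the bit $U_i$ equals the guess made from $(Y,U_1^{i-1})$. (If ties are broken by coin tosses, condition on the coins.) Given $(Y,U_1^{i-1})$, the indicator of a correct guess divided by $q(U_i|Y,U_1^{i-1})$ has mean at most $1$. Thus $\E[2^{\Lambda_\A};\text{success}]\le1$. With $t=\log(2/(1-P))$ we obtain
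\[
\Pr[\Lambda_\A\le t]\ge1-P-2^{-t}=(1-P)/2.
\]
Chebyshev's inequality now gives $\E\Lambda_\A\le t+\sqrt{6N/(1-P)}$.
\end{IEEEproof}

When the error probability must be very small, there is a second source of loss: a bit channel may polarize and then meet too many small partial distances.

\begin{lemma}[Gap at Small Error Probability]\label{lem:tilt}
Let $G$ be polarizing. Suppose that $\E\min\{H_m,I_m\}\ge c\,\ell^{-mr}$ for all $m$, where $c>0$ and $0\le r<1$. Let $Q$ be a distribution on $\{1,\dots,\ell\}$ with full support, and let
\[
a\ge\sum_iQ(i)\log_\ell D_i,\qquad\nu=\sum_iQ(i)\log_\ell(\ell Q(i)).
\]
Then for $0<\beta<a$,
\[
\overline\rho(\beta)\le(1-\beta/a)\,r+(\beta/a)\,\nu.
\]
\end{lemma}
\begin{IEEEproof}
Here $G$ is fixed and $o(1)$ refers to $n\to\infty$. Fix $0<\gamma<\beta/a$, and put $\zeta=2^{1-N^\beta/2}$. If $P_B\le2^{-N^\beta}$, then \eqref{eq:PB} gives $H^{(i)}\le Z^{(i)}\le\zeta$ for all $i\in\A$. By \eqref{eq:gap},
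\begin{equation}\label{eq:zeta}
\Delta_n(2^{-N^\beta})\ge\E[I_n;Z_n>\zeta]-\zeta.
\end{equation}

We first claim that, for the process started at any channel with $I\ge\frac12$ and $Z\ge1/N$, and for any $0\le t\le\gamma n$,
\begin{equation}\label{eq:claim}
\E[I_t;Z_t>\zeta]\ge N^{-\gamma\nu-o(1)},
\end{equation}
uniformly in the channel and in $t$. As before, let $L=\log(1/Z)$. Initially $\frac12\le L\le\log N$, by \eqref{eq:std}. Since $D_{i_0}\ge2$, we can choose $L_*>\ell$ with $\sum_iQ(i)/D_i\le1-\ell/L_*$. Choose an integer $t_1$ with $2^{t_1-1}\ge4L_*$. Let $Q^*$ be the law under which $B_1=\dots=B_{t_1}=i_0$ and the later $B_j$ are independent with law $Q$.

Under $Q^*$, each of the first $t_1$ steps at least doubles $L$, so $L_{t_1}\ge4L_*$. From then on $1/L_j$, stopped when $L_j$ first falls below $L_*$, is a supermartingale by \eqref{eq:L}. Hence, with probability at least $\frac34$, it is never stopped. In that case $L_t\ge\frac12$, and $I_t\ge1-Z_t\ge\frac14$. Further, by Chebyshev's inequality, with $Q^*$-probability $1-o(1)$ we have both
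\begin{align*}
\textstyle\sum_{j\le t}\log_\ell D_{B_j}&\le ta+n^{2/3},\\
\log_\ell\bigl(\ell^tQ^*(B_1,\dots,B_t)\bigr)&\le t\nu+n^{2/3}.
\end{align*}
The first bound and \eqref{eq:Z} give $L_t\le N^{\gamma a+o(1)}$, so $Z_t>\zeta$ for large $n$. The paths with all these properties have $Q^*$-probability at least $\frac12$. By the second bound, and since $\nu\ge0$, they have probability at least $N^{-\gamma\nu-o(1)}$ under the uniform law. This proves \eqref{eq:claim}.

Now start at $W$, and let $m=n-\lfloor\gamma n\rfloor$. Let $\tau$ be the first time in $[m,n]$ with $I_\tau\ge\frac12$, or $n$ if there is none. Consider the event $\{H_m\ge1/N\}$. On it we have $Z_\tau\ge1/N$ for large $n$. This is clear if $\tau=m$, and otherwise $Z_\tau\ge Z_{\tau-1}^\ell\ge2^{-\ell}$. If $I_\tau\ge\frac12$, apply \eqref{eq:claim} to $W_\tau$ with $t=n-\tau$. If $I_\tau<\frac12$, then $\tau=n$ and $Z_n>\frac12>\zeta$. Together these cases give
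\[
\E[I_n;Z_n>\zeta]\ge N^{-\gamma\nu-o(1)}\,\E[I_\tau;H_m\ge1/N].
\]
By optional stopping, the last expectation equals
\[
\E[I_m;H_m\ge1/N]\ge c\,\ell^{-mr}-1/N=N^{-(1-\gamma)r-o(1)}.
\]
Insert these bounds in \eqref{eq:zeta}, and let $\gamma$ increase to $\beta/a$.
\end{IEEEproof}

\section{Bounds on the Exponent}
Both of our bounds on the gap exponents are expressed through the function
\[
\rho_\ell(\beta,s)=\frac{1-\beta}2-\frac{(1-\beta)\ln\kappa+\beta\ln s}{\ln\ell}.
\]
The constant $\sigma$ comes from the Gilbert--Varshamov distance. Substituting $x=h(u)$ and integrating by parts,
\begin{equation}\label{eq:sigma}
\int_0^1\frac{dx}{\sqrt{h^{-1}(x)}}=\frac2{\ln2}\int_0^{1/2}\frac{du}{\sqrt u\,(1-u)}=\sigma.
\end{equation}

\subsection{Lower Bound}
\begin{theorem}[One Matrix for All Channels]\label{thm:lower}
Let $\eps>0$, let $\ell\ge\ell_0(\eps)$, and let $G$ be flat. Put $\theta=\frac12+\log_\ell(\sigma/\kappa)$. There is a constant $K=K(G,\eps)$ such that for every symmetric B-DMC, every $n$, and every $P\in(0,1)$,
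\[
\Delta_n(P)\le K\,N^{-\frac12+\frac{\ln\kappa+\eps}{\ln\ell}}\Bigl(\log\frac{2N}P\Bigr)^\theta.
\]
In particular, $\underline\rho(\beta)\ge\rho_\ell(\beta,\sigma)-\eps/\ln\ell$ for all $\beta\ge0$.
\end{theorem}
\begin{IEEEproof}
We apply Lemma \ref{lem:ach} with $\lambda=\kappa e^\eps/\sqrt\ell$. Theorem \ref{thm:speed}(i) supplies a suitable $\lambda_0<\lambda$, with an absolute constant $K_0$. Since $\ell^{-\theta}=\kappa/(\sigma\sqrt\ell)$, it remains to show that
\begin{equation}\label{eq:Dsum}
\frac1\ell\sum_i(D_i/\ell)^{-\theta}\le\sigma+o(1)\quad\text{as }\ell\to\infty.
\end{equation}
The code $\code_{i-1}$ has a word of weight $D_i$. By flatness,
\[
1\le\ell^32^{1-i}\binom\ell{D_i}\le\ell^32^{1-i+\ell h(D_i/\ell)}.
\]
Thus $D_i/\ell\ge h^{-1}(x_i)$ whenever $x_i=(i-1-3\log\ell)/\ell$ is positive. The indices with $x_i<1/\ell$ contribute $O(\ell^{\theta-1}\log\ell)=o(1)$ to \eqref{eq:Dsum}. By monotonicity, the others contribute at most $\int_0^1h^{-1}(x)^{-\theta}dx$. This integral is finite for $\theta=\frac34$. Since $\theta\to\frac12$, it tends to $\sigma$ by dominated convergence and \eqref{eq:sigma}.
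\end{IEEEproof}

\begin{corollary}[The Optimal Region is Achievable]
Let $\beta,\rho\ge0$ satisfy $\beta+2\rho<1$, and let $G$ be any flat matrix of sufficiently large size. Then for all large $n$ and every symmetric B-DMC $W$, there is a polar code based on $G^{\otimes n}$ with rate at least $I(W)-N^{-\rho}$ and $P_B\le2^{-N^\beta}$.
\end{corollary}

The set $\A$ depends on $W$ here, as it always does for polar codes, but $G$ does not. Taking $\rho$ small recovers the theorem of \cite{KSU} that exponents arbitrarily close to $1$ are achievable.

\subsection{Upper Bound}
\begin{theorem}[Upper Bound on the Gap Exponent]\label{thm:upper}
Let $\eps\in(0,1)$, $\ell\ge\ell_0(\eps)$, $0<I(W)<1$, and $0\le\beta\le1-\eps$.
\begin{itemize}
\item[(i)] If $G$ is typical, then $\overline\rho(\beta)\le\rho_\ell(\beta,\sigma)+\eps/\ln\ell$.
\item[(ii)] If $G$ is any polarizing matrix, then $\overline\rho(\beta)\le\rho_\ell(\beta,2\sqrt2)+\eps/\ln\ell$.
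\end{itemize}
\end{theorem}
\begin{IEEEproof}
By Theorem \ref{thm:speed}(ii), we have $\E\min\{H_m,I_m\}\ge c\,\ell^{-mr}$ with
\[
r=\frac12-\frac{\ln\kappa-\eps/4}{\ln\ell}<\frac12.
\]
The case $\beta=0$ therefore follows from Lemma \ref{lem:fixed}. Assume $\beta>0$.

Let $D_{[1]}\le\dots\le D_{[\ell]}$ be the partial distances in increasing order. We claim that, along any sequence of matrices of the kind considered,
\begin{equation}\label{eq:profile}
\limsup_{\ell\to\infty}D_{[\lceil x\ell\rceil]}/\ell\le\delta(x),\qquad0<x<1,
\end{equation}
where $\delta(x)=h^{-1}(x)$ in case (i) and $\delta(x)=x/2$ in case (ii). In case (i) this follows from \eqref{eq:typ}, applied to all $i\le\lceil x\ell\rceil$. In case (ii), take the rows with the $\ell-j+1$ largest partial distances. A nonzero sum of these rows whose first member is $g_i$ lies in $g_i+\code_i$. So they span a code of dimension $\ell-j+1$ and minimum distance at least $D_{[j]}$. The asymptotic Plotkin bound \cite{vL} states that binary codes of rate $1-x>0$ have relative distance at most $x/2+o(1)$. This proves \eqref{eq:profile}.

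Let $s_0=\int_0^1\delta(x)^{-1/2}dx$. This equals $\sigma$ in case (i) and $2\sqrt2$ in case (ii). For $\eta\in(0,1)$ put
\[
d_i=\max\{D_i/\ell,\eta\},\qquad s=\frac1\ell\sum_id_i^{-1/2}.
\]
By \eqref{eq:profile} and Fatou's lemma, the lower limit of $s$ is at least $\int_0^1\max\{\delta(x),\eta\}^{-1/2}dx$. Hence we can fix $\eta=\eta(\eps)$ so that $\ln s\ge\ln s_0-\eps/4$ for all large $\ell$.

Apply Lemma \ref{lem:tilt} with $Q(i)=d_i^{-1/2}/(\ell s)$ and $a=\sum_iQ(i)\log_\ell(\ell d_i)$. We have $1+\log_\ell\eta\le a\le1$, so $\beta<a$ for large $\ell$. Also $\nu=(1-a)/2-\log_\ell s$. With $\gamma=\beta/a$, the lemma gives
\[
\overline\rho(\beta)\le\frac{1-\beta}2-\frac{(1-\gamma)(\ln\kappa-\eps/4)+\gamma\ln s}{\ln\ell}.
\]
Finally, $1\le s\le\eta^{-1/2}$ and $|\gamma-\beta|\le1/a-1\to0$. So for large $\ell$, replacing $\gamma$ by $\beta$ changes the last numerator by at most $\eps/4$.
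\end{IEEEproof}

Theorems \ref{thm:lower} and \ref{thm:upper}(i) together establish \eqref{eq:intro}, for both $\underline\rho$ and $\overline\rho$. At a fixed error probability the partial distances drop out, and flat matrices are optimal among all matrices to this order.

\begin{corollary}[Best Scaling Exponent]\label{cor:scaling}
Let $\eps>0$, $\ell\ge\ell_0(\eps)$, $0<I(W)<1$, and $P\in(0,1)$. Put $\mu_n=\ln N/\ln(1/\Delta_n(P))$. Then
\begin{align*}
\liminf_{n\to\infty}\mu_n&\ge2+\frac{4\ln\kappa-\eps}{\ln\ell}&&\text{for every }G,\\
\limsup_{n\to\infty}\mu_n&\le2+\frac{4\ln\kappa+\eps}{\ln\ell}&&\text{for every flat }G.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Since $\kappa>1$, the term $K_P/\sqrt N$ in Lemma \ref{lem:fixed} is negligible next to the bound of Theorem \ref{thm:speed}(ii), applied with a small enough $\eps$. Combine this with Theorem \ref{thm:lower}, and use $(\frac12-y)^{-1}=2+4y+O(y^2)$.
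\end{IEEEproof}

\begin{remark}
Lemma \ref{lem:major} concerns one step with an arbitrary matrix, and the proof of Lemma \ref{lem:fixed} applies to any invertible $N\times N$ transform. The first bound of Corollary \ref{cor:scaling} therefore persists if a different $\ell\times\ell$ binary matrix is used at each node of the recursion, as in \cite{GRY}. To this order, adapting the matrices to the channel gains nothing.
\end{remark}

\begin{remark}
For $\beta>0$ we do not determine the best constant over all matrices: the role of $s$ is played by something between $2\sqrt2$ and $\sigma$. Any better asymptotic bound on minimum distance can be inserted in \eqref{eq:profile}. If the Gilbert--Varshamov bound is asymptotically tight for binary linear codes, the same proof gives $\sigma$ for every polarizing matrix.
\end{remark}

\section{Construction Using Finite Fields}\label{sec:construction}
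It remains to produce flat and typical matrices. We first show that a random choice works.

\begin{lemma}[Almost All Matrices are Typical]\label{lem:random}
For $\ell\ge4$, a uniformly random invertible matrix is typical with probability at least $1-3/\ell$.
\end{lemma}
\begin{IEEEproof}
Each code $\code$ in Definition \ref{def:flat} contains a given nonzero vector with probability
\begin{equation}\label{eq:member}
\frac{|\code|-1}{2^\ell-1}\le|\code|2^{-\ell}.
\end{equation}
By Markov's inequality, a given code violates the bound for a given weight with probability at most $\ell^{-3}$. The codes with $k=0$ or $k=\ell$ never do. So $G$ is flat with probability at least $1-2/\ell$.

If \eqref{eq:typ} fails for $i$, then $g_i+\code_i$ misses the smallest Hamming ball about $0$ with more than $\ell^32^i$ points. Suppose for the moment that the rows are independent and uniform. Then the $2^{\ell-i}$ vectors $g_i+\sum_{j>i}u_jg_j$ are uniform and pairwise independent. The number of them in the ball has mean greater than $\ell^3$ and variance at most its mean. It is thus zero with probability at most $\ell^{-3}$. The rows form an invertible matrix with probability more than $\frac14$. Hence, for a random invertible matrix, \eqref{eq:typ} fails with probability at most $4/\ell^2\le1/\ell$.
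\end{IEEEproof}

Flatness, which is all that Theorem \ref{thm:lower} requires, used only \eqref{eq:member}. As in the classical Wozencraft ensemble, this can be arranged with $\ell$ random bits. Identify $\{0,1\}^\ell$ with $\mathrm{GF}(2^\ell)$ by means of a basis, and let $G_\alpha$ be the matrix of multiplication by $\alpha$.

\begin{lemma}[Multiplication Matrices]
The matrix $G_\alpha$ is flat for at least a fraction $1-2/\ell$ of the nonzero $\alpha\in\mathrm{GF}(2^\ell)$.
\end{lemma}
\begin{IEEEproof}
Fix $c\ne0$. The maps $\alpha\mapsto cG_\alpha$ and $\alpha\mapsto G_\alpha c^T$ are linear with trivial kernel, so they are bijections. For a uniform nonzero $\alpha$, both $cG_\alpha^{-1}=cG_{1/\alpha}$ and $G_\alpha c^T$ are therefore uniform nonzero vectors. Now $c\in\code_k$ exactly when the first $k$ entries of the former vanish, and $c\in\code_k^\perp$ exactly when the last $\ell-k$ entries of the latter vanish. Thus \eqref{eq:member} holds, and the first part of the previous proof applies.
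\end{IEEEproof}

Flatness can be tested by listing codewords. A flat matrix can therefore be found deterministically in time $2^{O(\ell)}$, once for all channels and all blocklengths.

\appendix
Here we prove the two elementary estimates that were postponed.

\emph{Proof of Lemma \ref{lem:moments}:}
By \eqref{eq:std}, $HI\ge\frac12\min\{H,I\}\ge\omega^2/2$. Given $p\in(0,\frac12]$, the variable $\iota$ equals $u=-\log p$ with probability $p$, and $v=-\log(1-p)$ otherwise. Hence $V-HI=\E[\iota^2-\iota]=\E e(p)$, where $e(0)=0$ and
\[
e(p)=pu(u-1)-(1-p)v(1-v).
\]
Since $u+v\ge2$, we have $u-1\ge1-v\ge0$. Also $pu\ge(1-p)v$, because the difference is concave on $[0,\frac12]$ and vanishes at both ends. So $e(p)\ge0$.

Near $p=0$ we have $e(p)=O(p\log^2p)=O(\sqrt{h(p)})$. Near $p=\frac12$ we have $e(p)=O(1-2p)=O(\sqrt{1-h(p)})$. By continuity, $e(p)\le C\min\{h(p),1-h(p)\}^{1/2}$ throughout. Jensen's inequality completes the proof of (i).

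The same inspection of the two endpoints, using $1/(4\ln2)<\frac12$, gives
\begin{align*}
\E[\iota^2e^{\iota/4}\,|\,p]&\le C\sqrt{p(1-p)},\\
\E[(\iota-1)^2e^{|\iota-1|/4}\,|\,p]&\le C(1-2p)^2.
\end{align*}
Let $\xi=\iota$ if $\omega=Z$, and $\xi=\iota-1$ otherwise. By \eqref{eq:std}, $\E[\xi^2e^{|\xi|/4}]\le C\omega$. This gives the bounds on $V$ and on the third moment. Finally, $e^y\le1+y+y^2e^{|y|}$ shows that $\E e^{s\xi}\le\exp(s\E\xi+C\omega s^2)$ for $|s|\le\frac14$, which is the last claim of (ii).
\hfill$\blacksquare$

\begin{lemma}[Binomial Tails]\label{lem:binomial}
For every $\eps\in(0,1)$ there are $M\ge1$ and $\ell_0$ such that the function \eqref{eq:phi} satisfies
\[
\sum_{j=1}^\ell\varphi(\psi_j(z))\ge(\kappa-\eps)\sqrt\ell\,\varphi(z)
\]
for all $\ell\ge\ell_0$ and $z\in[0,1]$.
\end{lemma}
\begin{IEEEproof}
By monotone convergence we can choose $M\ge1$ with $\int_{-M}^M\varphi(\Phi(t))\,dt\ge\kappa-\eps/2$. Put $y=z(1-z)$. We may assume $y>0$.

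Suppose that $y\ge(4\kappa M)^{-2}$. By the Berry--Esseen theorem, $\psi_j(z)=\Phi((\ell z-j)/\sqrt{\ell y})+o(1)$, uniformly in $j$ and in such $z$. The terms with $|j-\ell z|\le M\sqrt{\ell y}$ form a Riemann sum. They add up to at least $(\kappa-\eps/2-o(1))\sqrt{\ell y}$, and $\sqrt y\ge\varphi(z)$.

Suppose now that $y<(4\kappa M)^{-2}$. Let $\xi$ be the difference of two independent $\mathrm{Bin}(\ell,z)$ variables. Then
\[
\sum_j\varphi(\psi_j(z))\ge\sum_j\psi_j(z)(1-\psi_j(z))=\tfrac12\E|\xi|.
\]
With $v=\E\xi^2=2\ell y$ we have $\E\xi^4\le3v^2+v$. By H\"older's inequality,
\[
\E|\xi|\ge\frac{v^{3/2}}{(\E\xi^4)^{1/2}}\ge\tfrac12\min\{v,\sqrt v\}.
\]
For $\sqrt\ell\ge4\kappa M$ the sum is therefore at least
\[
\tfrac14\min\{\ell y,\sqrt{\ell y}\}\ge\kappa\sqrt\ell\,My\ge\kappa\sqrt\ell\,\varphi(z).
\]
\end{IEEEproof}

\end{document}
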